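# Exact Spin Susceptibility of an Artificial Atom in Strong Magnetic Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spin flips of a large parabolic quantum dot near filling factor 2 from the many-body Coulomb Hamiltonian. At small nonzero Zeeman energy $z$, the Hartree-Fock states are proved to be the exact lowest-Landau-level ground states for a number of flips proportional to $\sqrt N$, covering the whole critical region. The inverse spacing of the flips has a peak of height $\propto z^{-1/3}$ and then decays with exponent $-1/2$. We obtain its scaling function, and show that the spin as a function of field is asymptotically unchanged by Landau level mixing.

---

Coulomb blockade spectroscopy resolves the individual spin flips that take a droplet of $N$ electrons from filling factor $\nu=2$ toward $\nu=1$ [1,2]. Klein *et al.* [2] measured the fields $B_n$ of these flips and interpreted $(B_n-B_{n-1})^{-1}$ as a spin susceptibility. They fitted it to $(B-B')^\epsilon$ with $\epsilon=-0.41\pm0.06$, and a Hartree-Fock (HF) calculation [3,4] gave $-0.43\pm0.03$. In HF the two spin edges separate continuously [5], a transition later studied with an effective chiral boson theory [6]. The HF states are exact eigenstates [3,7], but they need not be ground states (GS). Indeed, correlated states have been found at the second flip in small dots [8]. Rigorous large-$N$ theory [9] gives the leading energy and density, but does not resolve single flips.

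In this Letter, we prove that HF is exact throughout the critical region of a large dot with small Zeeman energy, and we replace the fitted power law by a closed formula. A square-root law is natural in mean-field theory. What is new is its derivation for the interacting electrons, together with the exact GS at each step. We also show that the HF states eventually fail, and we control the mixing of orbital Landau levels (LL).

We consider electrons in a plane with parabolic confinement $\omega_0$ and repulsion $e_*^2/r$. Let $\Omega=(\omega_0^2+\omega_c^2/4)^{1/2}$. Lengths are measured in $\ell=(\hbar/2m^*\Omega)^{1/2}$ and energies in $e_*^2/\ell$. Up to a constant,

$$H=w\mathcal N+\gamma L-zS_z+V,\qquad V=\sum_{i<j}|\mathbf r_i-\mathbf r_j|^{-1}.\tag{1}$$

Here $\mathcal N=\sum_ia_i^\dagger a_i$ is the sum of the LL indices, $L$ is the angular momentum, and $w$ is $2\hbar\Omega$ in our units. The parameter $\gamma$, which is $\hbar(\Omega-\omega_c/2)$ in our units, decreases with $B$. The *truncated model*, used for HF in Ref. [2], keeps only the lowest-LL orbitals $\phi_m$, $m\ge0$.

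The compact HF state $|S\rangle$ fills the orbitals $m<N_\pm=N/2\pm S$ with spin up and down, respectively. Let $E(S)$ be its energy. Since its angular momentum is $S^2$ plus a constant,

$$E(S+1)-E(S)=(2S+1)(\gamma-\gamma_S),$$

which defines the HF flips $\gamma_S$. For the smallest spin ($0$ or $\frac12$) we set $\gamma_{S-1}=\infty$.

Put $R=\sqrt N$ and $K=\lfloor N/2\rfloor$. Let $\gamma'=(\ln N+O(1))/\pi R$ be twice the exchange integral between $\phi_{K-1}$ and $\phi_K$. Define

$$\lambda(x)=\frac1\pi\int_0^\infty(1-\cos qx)\,e^{-q^2/2}\frac{dq}{q},\qquad \kappa(s)=\frac z{2s}-\frac1s\int_0^{2s}\lambda(x)\,dx .\tag{2}$$

The function $\lambda$ increases with $|x|$, behaves as $\pi^{-1}\ln|x|+O(1)$ at infinity, and obeys

$$\frac{x^2}{2\pi}-\frac{x^4}{12\pi}\le\lambda(x)\le\frac{x^2}{2\pi}.$$

Our results are as follows. There are absolute constants $z_0,\theta,s_1>0$ such that these statements hold for fixed $0<z<z_0$, with $\bar s=z^{1/3-\theta}$.

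**(I)** In the truncated model, for all sufficiently large $N$ and every $0\le S\le\bar sR$, the state $|S\rangle$ is the unique GS throughout the nonempty interval $\gamma_S<\gamma<\gamma_{S-1}$. If instead $S/R\to s>s_1$, then for large $N$ it is not a GS at any $\gamma$.

**(II)** As $N\to\infty$ with $S/R\to s>0$,

$$R(\gamma_S-\gamma')\to\kappa(s),\qquad N(\gamma_{S-1}-\gamma_S)\to-\kappa'(s).\tag{3}$$

**(III)** Keep all LLs. Fix $0<s<\bar s$ and $0<\delta\le1$, and let $\gamma=\gamma'+\kappa(s)/R$ and $w\ge(1+\delta)\gamma N/2$. Then every GS of (1) has $S_z/R\to s$.

To leading order, the condition on $w$ only requires the outermost occupied orbital to lie below the next orbital LL.

For small $s$ these results give the equation of state and the susceptibility,

$$z\simeq2\kappa s+\frac{8s^3}{3\pi},\qquad \frac1{\gamma_{S-1}-\gamma_S}\simeq N\Big(\frac z{2s^2}+\frac{8s}{3\pi}\Big)^{-1}.\tag{4}$$

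The susceptibility peaks at $s_*=(3\pi z/8)^{1/3}$, with height $\pi N/4s_*$. Let $B'$ be the field at which $\gamma=\gamma'$. The critical region has relative width $O(1/\ln N)$ in field, so to leading order $\gamma$ is linear in $B$ and $z$ is constant across it. For $s_*\ll s\le\bar s$ we obtain

$$(B_n-B_{n-1})^{-1}\simeq\tfrac14\big(3\pi|d\gamma/dB|\big)^{1/2}N^{3/4}\,(B_n-B')^{-1/2}.\tag{5}$$

This range spans a factor of order $z^{-2\theta}$ in $B-B'$, which diverges as $z\to0$. Thus $\epsilon=-1/2$.

We now prove (I)–(III). Below, $C$ denotes absolute constants, $o(1)$ refers to $N\to\infty$ at fixed $z$, and $|A|^2=A^\dagger A$.

We start by decomposing the truncated Hamiltonian. Up to phases, the angular harmonics of the projected density at wave number $q$ are $\rho_{-k}=\rho_k^\dagger$ and, for $k\ge0$,

$$\rho_k(q)=\sum_{m\sigma}F_{mk}\,c^\dagger_{m\sigma}c_{m+k,\sigma},\qquad F_{mk}=\sqrt{\frac{m!}{(m+k)!}}\;y^{k/2}e^{-y}\,\mathrm L_m^k(y),$$

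where $y=q^2/2$ and $\mathrm L^k_m$ is a Laguerre polynomial. Then $V=\frac12\sum_k\int_0^\infty{:}\rho_k^\dagger\rho_k{:}\,dq$. The direct and exchange integrals are $U_{mj}=\int F_{m0}F_{j0}\,dq$ and $X_{m,m+k}=X_{m+k,m}=\int F_{mk}^2\,dq$. Completeness gives $\sum_jX_{mj}=\sqrt{\pi/2}$.

We combine the terms $\pm k$ and undo the normal ordering, in the manner of Luttinger-model calculations [10]. This gives

$$H=\mathcal E(n)+\mathcal G,\qquad \mathcal G=\sum_{k\ge1}\int_0^\infty|\rho_k(q)|^2dq\ge0,$$

$$\mathcal E(n)=\sum_m(\gamma m-\xi_m)n_m+\tfrac12U[n]-zS_z .\tag{6}$$

Here $n_m=n_{m\uparrow}+n_{m\downarrow}$, $\xi_m=\frac12X_{mm}+\sum_{j<m}X_{mj}$, and $U[n]=\sum U_{mj}n_mn_j$ is a positive quadratic form. Positivity of density fluctuations also underlies recent numerical lower bounds for bulk Hall states [11].

Since $\mathcal G|S\rangle=0$, the energy $E(S)$ is the value of $\mathcal E$ on $|S\rangle$. In that state the levels $\varepsilon_m=\gamma m-\xi_m+\sum_jU_{mj}n_j$ satisfy

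$$\varepsilon_p-\varepsilon_{p-1}=\gamma-f(p,N_+)-f(p,N_-)-(\xi_p-\xi_{p-1}),\tag{7}$$

$$f(p,n)=\sum_{j<n}(U_{p-1,j}-U_{pj})=\frac1p\int_0^\infty y\,e^{-2y}\,\mathrm L^1_{p-1}\mathrm L^1_{n-1}\,dq .$$

We used $\mathrm L_{p-1}-\mathrm L_p=y\mathrm L^1_{p-1}/p$ and $\sum_{j<n}\mathrm L_j=\mathrm L^1_{n-1}$. In particular $f(p,p)=X_{p-1,p}$, so $\gamma'=2f(K,K)$.

The last term in (7) is negligible. Let $e_m$ denote unit occupation of orbital $m$. Orthogonality of the $\mathrm L^1_{p-1}$ and the bound $e^{-y}\sqrt{y/2}<1/3$ give, for real $d_p$,

$$U\Big[\sum_pd_p(e_p-e_{p-1})\Big]\le\frac13\sum_p\frac{d_p^2}{p}.\tag{8}$$

Now excite the center of mass of the polarized droplet $\{0,\dots,p-1\}$. This moves its top electron to $p$ and leaves $V$ unchanged. The direct energy changes by $\frac12U[e_p-e_{p-1}]-f(p,p)$, and the exchange energy by $X_{p-1,p}-(\xi_p-\xi_{p-1})$. Hence

$$\xi_p-\xi_{p-1}=\tfrac12U[e_p-e_{p-1}]\le1/(6p).$$

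For $m<m'$ and $m'\ge N/4$, it follows that $0\le\xi_{m'}-\xi_m\le C(m'-m)N^{-1}\ln N$.

Next we find the large-$N$ form of $f$ and $U$. By Fourier transformation, $2pf(p,n)$ is the mean of $\mathbf r\cdot\mathbf r'/|\mathbf r-\mathbf r'|$ over the densities $|\phi_{p-1}(\mathbf r)|^2|\phi_{n-1}(\mathbf r')|^2$. We expand in multipoles and absorb a factor $r^2r'^2$ into these densities, obtaining

$$f(p,n)=\frac n{\sqrt2}\Big\langle\tau_>^{-3/2}\sum_{l\ge0}\alpha_l\alpha_{l+1}u^l\Big\rangle,\qquad U_{pn}=\frac1{\sqrt2}\Big\langle\tau_>^{-1/2}\sum_{l\ge0}\alpha_l^2u^l\Big\rangle .$$

Here $\tau,\tau'$ are independent unit-scale gamma variables with means $p+1$ and $n+1$. Also $\tau_>$ and $\tau_<$ are their maximum and minimum, $u=\tau_</\tau_>$, and $\alpha_l=4^{-l}\binom{2l}{l}$. Both series have coefficients $1/\pi l+O(l^{-2})$. Each therefore equals $-\pi^{-1}\ln(1-u)$ plus a function continuous on $[0,1]$.

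Let $n=K+O(R)$ and $(p-n)/R\to x$. The variable $Y=(\tau-\tau')/R$ has a uniformly bounded density, and $1-u=R|Y|/\tau_>$. For finite $x$, $Y$ has bounded variance and tends in distribution to $x+Y_0$, with $Y_0$ standard normal. Moreover $u\to1$, and fixed powers of $2\tau_>/N$ equal $1+O(1/R)$ in mean square. Since $\ln|Y|$ is bounded in mean square, both $Rf$ and $RU$ equal

$$\pi^{-1}\big[\ln R-\langle\ln|x+Y_0|\rangle\big]+\text{const}+o(1).$$

Using $\langle\ln|x+Y_0|-\ln|Y_0|\rangle=\pi\lambda(x)$, we find

$$R[f(K,K)-f(p,n)]\to\lambda(x),\qquad R[U_{KK}-U_{pn}]\to\lambda(x).\tag{9}$$

The first limit also holds for $x=\pm\infty$, with $\lambda=\infty$. To see this, use $\tau_>\ge\tau'$ and $(1-u)^{-1}\le1+\tau'/R|Y|$. Now $|Y|\to\infty$ in probability, while the negative part of $\ln|Y|$ stays bounded in mean square, so $Rf-\pi^{-1}\ln R\to-\infty$. As (9) holds along every such sequence, it is uniform on bounded sets of $x$.

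Statement (II) now follows. From (6),

$$E(S+1)-E(S)=\varepsilon_{N_+}-\varepsilon_{N_--1}-z+\tfrac12U[e_{N_+}-e_{N_--1}].$$

By (8), the last term is $O((2S+1)/N)$. Summing (7) and using (9) gives, uniformly for $S=O(R)$,

$$R(\gamma_S-\gamma')=\kappa(s)+o(1),\qquad s=(S+\tfrac12)/R.\tag{10}$$

The second difference $E(S+1)-2E(S)+E(S-1)$ equals

$$(\varepsilon_{N_+}-\varepsilon_{N_+-1})+(\varepsilon_{N_-}-\varepsilon_{N_--1})+\tfrac12U[e_{N_+}-e_{N_--1}]+\tfrac12U[e_{N_+-1}-e_{N_-}].$$

Evaluating it at $\gamma=\gamma_S$, we get

$$R(2S-1)(\gamma_{S-1}-\gamma_S)=2\kappa(s)+4\lambda(2s)+o(1)=-2s\kappa'(s)+o(1).$$

This proves (3). The right side is at least $z/s-o(1)$, so the intervals in (I) are nonempty.

The difficulty in (I) is that the levels $\varepsilon_m$ are in the wrong order once $s\gg z^{1/3}$, which is exactly where (5) applies. Filled levels then lie above empty levels of the same spin, and it is not enough to discard $\mathcal G$. We show that $\mathcal G$ supplies the missing energy.

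Label the orbitals by $\mu=m+\frac12-N/2$. Consider the band $|\mu|<\Lambda R$, where $1/R\le\Lambda\le1/3$. It has $M\le3\Lambda R$ orbitals per spin. To derive an inequality involving these modes alone, embed the band in an infinite ladder that is filled below it and empty above it.

For each spin, $J_k=\sum_\mu c^\dagger_\mu c_{\mu+k}$ obeys $[J_k,J_l]=k\delta_{k+l,0}$, where $J_0$ is the band occupation minus $M/2$. The boson-fermion correspondence [12] states that, for $t>0$,

$$\sum_{\mu\mu'}e^{t(\mu+\mu')/2+i(\mu'-\mu)\varphi}c^\dagger_\mu c_{\mu'}=\frac{{:}e^{\Xi}{:}}{2\sinh(t/2)},\qquad \Xi=\sum_k\frac{2\sinh(kt/2)}kJ_ke^{ik\varphi}.\tag{11}$$

The $k=0$ term of $\Xi$ is $tJ_0$, and the colons now order the bosons. Write $J=\sum_kJ_ke^{ik\varphi}$, and let $\oint$ denote the mean over $\varphi$. Expanding the mean of (11) in $t$ gives

$$W_2\equiv\tfrac12\sum_\sigma\oint{:}J_\sigma^2{:}=\sum_{\rm band}\mu\,n_\mu+\text{const},$$

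$$W_4\equiv\tfrac14\sum_\sigma\oint{:}J_\sigma^4+(\partial_\varphi J_\sigma)^2{:}=\sum_{\rm band}(\mu^3+\mu/4)\,n_\mu+\text{const}.$$

On $|S\rangle$ with $|S|\le M/2$, these equal $S^2$ and $S^4/2$.

Introduce the charge and spin currents $J^{\rm c,s}=(J_\uparrow\pm J_\downarrow)/\sqrt2$, and for each let $T_k=\frac12\sum_l{:}J_lJ_{k-l}{:}$. Wick's theorem gives

$$I\equiv T_0^2+2\sum_{k>0}|T_k|^2=\oint{:}\tfrac14J^4+\tfrac12(\partial_\varphi J)^2{:}\,.$$

Up to lower terms, this is the quantum KdV charge [13]. We have $W_2=T_0^{\rm c}+T_0^{\rm s}$ and $W_4=\frac12(I^{\rm c}+I^{\rm s})+3\sum_kT^{\rm c}_{-k}T^{\rm s}_k$. Completing the square,

$$W_4-\tfrac12W_2^2=2T_0^{\rm c}T_0^{\rm s}+\sum_{k>0}\big(|T^{\rm s}_k+3T^{\rm c}_k|^2-8|T^{\rm c}_k|^2\big)\ge-4I^{\rm c}.\tag{12}$$

To bound $I^{\rm c}$ we use the pair operators $\Delta_k=\sum_\mu c_{\mu\uparrow}c_{k-\mu,\downarrow}$, which satisfy $[\Delta_k^\dagger,\Delta_k]=\sqrt2J_0^{\rm c}-k$. Define the nonnegative operators $\Pi_0=\frac12\{\Delta_0,\Delta_0^\dagger\}$ and $\Pi_k=\Delta_k^\dagger\Delta_k+\Delta_{-k}\Delta_{-k}^\dagger$ for $k>0$.

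The product of (11) for the two spins has mean $\sum_ke^{tk}\Delta_k^\dagger\Delta_k$. We reorder its terms with $k<0$, sum the resulting geometric series, and take the part even in $t$:

$$4\sinh^2(t/2)\sum_{k\ge0}\Pi_k\cosh kt=\oint{:}\cosh(\sqrt2\,\Xi^{\rm c}){:}-1 .$$

The orders $t^2$ and $t^4$ give

$$\sum_{k\ge0}\Pi_k=2T_0^{\rm c},\qquad I^{\rm c}=\tfrac14\sum_{k\ge0}(3k^2+\tfrac12)\Pi_k+\tfrac34\sum_{k>0}k^2|J^{\rm c}_k|^2 .$$

On band states, $\Pi_k$ and $J_k^{\rm c}$ vanish for $k\ge M$. Since $T_0^{\rm c}=\frac12(J_0^{\rm c})^2+\sum_{k>0}|J_k^{\rm c}|^2$, we get $I^{\rm c}\le\frac94M^2T_0^{\rm c}$. Therefore

$$\tfrac12W_2^2-W_4\le9M^2\,T_0^{\rm c}.\tag{13}$$

This is the central inequality. It holds for even and odd $N$, and both sides vanish on the compact states with $|S|\le M/2$.

We next relate $T_0^{\rm c}$ to the Coulomb term $\mathcal G$. Define

$$\Theta_\Lambda=\sum_{\mu\ge\Lambda R}\mu\,n_\mu+\sum_{\mu\le-\Lambda R}|\mu|(2-n_\mu),$$

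$$\mathcal I=\sum_\sigma\sum_{j<m}(1-n_{j\sigma})n_{m\sigma}=L-\tbinom{N_+}2-\tbinom{N_-}2 ,$$

where $N_\pm$ now count the electrons of each spin in an arbitrary state. We claim that

$$T_0^{\rm c}\le C\big(R\,\mathcal G+\Theta_\Lambda+\Lambda^2\mathcal I\big).\tag{14}$$

For a real sequence $h$, put $Z_k[h]=\sum_{m\sigma}h_mh_{m+k}c^\dagger_{m\sigma}c_{m+k,\sigma}$. Then $\sqrt2J^{\rm c}_k=Z_k[1_{\rm band}]$ for $k>0$. For a single spin, the off-diagonal terms of $\sum_{k>0}|Z_k|^2$ are $c^\dagger_{j+k}c^\dagger_{j+l}c_jc_{j+k+l}$ and their adjoints. Their coefficients are symmetric in $k,l>0$, so they cancel. For two spins this leaves

$$\sum_{k>0}|Z_k[h]|^2\le2\sum_\sigma\sum_{j<m}h_j^2h_m^2(1-n_{j\sigma})n_{m\sigma}.\tag{15}$$

Take $h_m=|\phi_m(r)/\phi_K(r)|$ with $|r-R|\le1$. From $h_m^2/h_{m-1}^2=r^2/2m$, we have $h_m\le C$ for all $m$, and $|h_m-1|\le C\Lambda$ in the band.

Let $\zeta_k=(1-|r-R|)_+e^{-ik\varphi}$. The integral of $\zeta_k$ against the projected density is an average $\bar Z_k$ of $Z_k[h]$ over $r$, multiplied by $\int\zeta_0|\phi_K|^2\ge1/C$. For $k\le R$,

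$$\int q\,|\hat\zeta_k|^2d^2q\le C\|\zeta_k\|\,\|\nabla\zeta_k\|\le CR .$$

The Cauchy-Schwarz inequality in $q$ then gives $\sum_{1\le k\le R}|\bar Z_k|^2\le CR\,\mathcal G$. Only $k<M\le R$ is needed. It remains to bound $\sum_{k>0}|\cdot|^2$ for each of the three parts of $Z_k[h]-Z_k[1_{\rm band}]$.

(a) *Both orbitals outside the band.* By (15), the bound is $C$ times the number of pairs outside the band in which an empty orbital lies below a filled one of the same spin. Pairs on the same side number at most $\Theta_\Lambda$. With $j$ holes below and $j'$ particles above, the remaining pairs number $jj'\le(j^2+j'^2)/2$, which is also at most $\Theta_\Lambda$.

(b) *One orbital in the band.* For the other orbital above the band, these terms are the Fourier coefficients of $\psi_{\rm b}^\dagger(\varphi)\psi_+(\varphi)$. Here $\psi_{\rm b}$ and $\psi_+$ are the sums of $h_mc_me^{im\varphi}$ over the band and above it. Parseval's identity and $\|\psi_{\rm b}\|^2\le CM$ give $CM$ times the number of particles above the band, which is at most $C\Theta_\Lambda$. Holes below the band are treated in the same way.

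(c) *Both orbitals in the band.* Write $h=1+d$ and $u^\pm=\Lambda^{1/2}\pm\Lambda^{-1/2}d$ on the band, and set $d=u^\pm=0$ outside it. These terms equal $Z_k[d]+\frac12(Z_k[u^+]-Z_k[u^-])$, so (15) gives $C\Lambda^2\mathcal I$.

Finally, $\sqrt2|J_0^{\rm c}|$ is at most $M$, and also at most the number of particles and holes outside the band. Hence $(J_0^{\rm c})^2\le C\Theta_\Lambda$, and (14) is proved.

Set $\beta=1/3\pi$. Equations (13) and (14) give an absolute constant $C_1\ge1$ such that

$$C_1\Lambda^2\mathcal G\ge D_\Lambda\equiv\frac\beta{R^3}\big(\tfrac12W_2^2-W_4\big)-\frac{C_1}R\big(\Lambda^2\Theta_\Lambda+\Lambda^4\mathcal I\big).\tag{16}$$

For a single band, the term $\Theta_\Lambda$ costs too much, so we average over band widths. Put $\eta=\beta/C_1$, and define $\theta$ by $z=\bar s^{\,3+\eta/4}$. Let

$$\Lambda_1=3\bar s,\qquad\Lambda_2=\bar s^{\,2/3},\qquad b(\Lambda)=(\Lambda/\Lambda_2)^\eta .$$

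For small $z_0$ we have $\Lambda_1<\Lambda_2\le1/3$ and $C_1\Lambda_2^2\le1$. Then

$$H\ge\tilde{\mathcal E}(n)\equiv\mathcal E(n)+\int_{\Lambda_1}^{\Lambda_2}D_\Lambda\,db .$$

Extend $\tilde{\mathcal E}$ to real occupations $0\le n_{m\sigma}\le1$, using the second expression for $\mathcal I$. It is convex, and it equals $E(S')$ on every compact state with $|S'|\le2\bar sR$.

Fix $S\le\bar sR$ and $\gamma\ge\gamma_S$. Consider any of the three states $S'=S-1,S,S+1$, and write $s=|S'|/R$ and $x=\mu/R$. Up to a constant for each spin, the gradient of $\tilde{\mathcal E}$ at this state is

$$\tilde\varepsilon(x)=\varepsilon(x)-\beta\Big(x^3-s^2x+\frac x{4N}\Big)\int_{\Lambda>|x|}db-C_1x\int_{\Lambda\le|x|}\Lambda^2db-C_1x\int\Lambda^4db .$$

All these integrals are restricted to $[\Lambda_1,\Lambda_2]$.

By (10) and the upper bound on $\lambda$,

$$R(\gamma-\gamma')\ge\frac z{3\bar s}-4\beta s^2-o(1).$$

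Let $g$ be the odd function with $g'(x)=\beta[3\min(x^2,\Lambda_2^2)-s^2]$. Equation (9), together with the lower bound and monotonicity of $\lambda$, gives for all $p\ge1$

$$R[\gamma-f(p,N_+)-f(p,N_-)]\ge\frac z{3\bar s}+g'\Big(\frac{p-N/2}R\Big)-C\Lambda_2^4-o(1).$$

Let $x$ be a filled orbital and $x'$ an empty one of the same spin, so that they lie on opposite sides of a Fermi point $\pm s$. Summing (7) and using the bound on $\xi$, we obtain

$$\tilde\varepsilon(x')-\tilde\varepsilon(x)\ge(x'-x)\Big[\frac z{3\bar s}-C\Lambda_2^4-o(1)\Big]+\Gamma(x')-\Gamma(x),$$

$$\Gamma(x)=g(x)-\beta(x^3-s^2x)\int_{\Lambda>|x|}db-C_1x\int_{\Lambda\le|x|}\Lambda^2db .$$

The function $\Gamma$ is odd. Because $s\le\Lambda_1/2$ and $C_1\eta=\beta$,

$$\begin{aligned}
\Gamma(x)&=\beta\,b(\Lambda_1)(x^3-s^2x),&&0\le x<\Lambda_1,\\
\Gamma(x)&\ge\beta\,b(x)(\tfrac12x^3-s^2x)\ge0,&&\Lambda_1\le x\le\Lambda_2,\\
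\Gamma(x)&\ge g(x)-\tfrac12\beta\Lambda_2^2x\ge0,&&x\ge\Lambda_2 .
\end{aligned}$$

Across either Fermi point, therefore, $\Gamma(x')-\Gamma(x)\ge-2\beta\,b(\Lambda_1)s^2(x'-x)$. Altogether,

$$\frac{\tilde\varepsilon(x')-\tilde\varepsilon(x)}{x'-x}\ge\tfrac13\bar s^{\,2+\eta/4}-C\bar s^{\,8/3}-C\bar s^{\,2+\eta/3}-o(1)>0\tag{17}$$

for small $z_0$ and large $N$. The levels are now correctly ordered.

By convexity and (17), each of the three compact states is the unique minimizer of $\tilde{\mathcal E}$ among real occupations with its value of $S_z$. The infimum of $\tilde{\mathcal E}$ at given $S_z$ is a convex function of $S_z$, and it equals $E(S')$ at these three points. If $\gamma_S<\gamma<\gamma_{S-1}$, then $E(S)<E(S\pm1)$, so this function exceeds $E(S)$ at every other allowed spin. Since $H\ge\tilde{\mathcal E}$, the state $|S\rangle$ is the unique GS.

For the second part of (I), let $S/R\to s$ with $s$ large, and suppose that $|S\rangle$ is a GS. Then $\gamma\le\gamma_{S-1}$. For $|p-N_+|<R$, Eqs. (7), (9) and (10) give

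$$R(\varepsilon_p-\varepsilon_{p-1})\le\kappa(s)+\lambda(2s+1)+\lambda(1)+o(1)\le C-\pi^{-1}\ln s .$$

Move the top $k=\lfloor R\rfloor$ spin-up electrons outward by $k$ orbitals. This corresponds to $d_p=(k-|p-N_+|)_+$ in (8), with $\sum_pd_p=k^2$. The quadratic direct term is at most $CR$ by (8), and the exchange energy rises by at most $k\sqrt{\pi/2}$. The total change is thus at most $R(C-\pi^{-1}\ln s)$ for large $N$. It is negative when $s>s_1$, a contradiction.

We turn to LL mixing. Let $P_i$ project electron $i$ onto the lowest LL, and put $Q_i=1-P_i$ and $v_{ij}=|\mathbf r_i-\mathbf r_j|^{-1}$. Let $V_P=\sum_{i<j}P_iP_jv_{ij}P_iP_j$. We first show that, in any state $\Psi$,

$$\langle V\rangle\ge\langle V_P\rangle-CR\big(\langle\mathcal N\rangle^{1/2}+\langle\mathcal N\rangle\big).\tag{18}$$

Dropping the positive terms $(1-P_iP_j)v_{ij}(1-P_iP_j)$ leaves $V\ge V_P+(A+A'+\text{h.c.})$, where

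$$A=\sum_{i\ne j}Q_iP_jv_{ij}P_iP_j,\qquad A'=\tfrac12\sum_{i\ne j}Q_iQ_jv_{ij}P_iP_j .$$

Split $1/r=v^0+v^1$ with $v^0=(1+r^2)^{-1/2}$. Then $v^1\ge0$ and $|\nabla v^0|^2$ are integrable, while $\nabla v^0$ and its Fourier transform are bounded. We use three facts:

- The Pauli principle gives $\sum_jP_j\zeta(\mathbf r_j)P_j\le\pi^{-1}\int\zeta$ for $\zeta\ge0$.
- For $\phi$ in the lowest LL, $\|Q\zeta\phi\|\le\|[a,\zeta]\phi\|\le\|(\nabla\zeta)\phi\|$.
- The diamagnetic and Kato inequalities give $|\mathbf r-\mathbf r'|^{-1}\le C(a^\dagger a+1)$.

Write $A=\sum_iQ_i\Phi_i(\mathbf r_i)P_i$, where $\Phi_i$ is the projected potential of the other electrons. Then

$$|\langle A\rangle|^2\le\langle\mathcal N\rangle\sum_i\|Q_i\Phi_iP_i\Psi\|^2 .$$

By the first fact, $v^1$ contributes at most $CN$ to this sum. By the second, $v^0$ contributes at most $\sum_\sigma\int\|\mathbf E(\mathbf r)\psi_\sigma(\mathbf r)\Psi\|^2d^2r$. Here $\psi_\sigma$ is the lowest-LL field, $\rho=\sum_\sigma\psi_\sigma^\dagger\psi_\sigma$, and $\mathbf E=\nabla v^0*\rho$.

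The commutator $[\mathbf E,\psi_\sigma]$ is linear in $\psi_\sigma$ with a kernel bounded by a Gaussian, so it contributes at most $CN$. In the other order, Plancherel's theorem and $0\le\rho\le1/\pi$ give

$$\int\|\psi_\sigma\mathbf E\Psi\|^2\le C\int\|\mathbf E\Psi\|^2\le C\int\|\rho\Psi\|^2\le CN .$$

Thus $|\langle A\rangle|\le CR\langle\mathcal N\rangle^{1/2}$.

For $A'$, let $\Psi_l$ be the component with $l$ electrons outside the lowest LL. The three facts give

$$\sum_{i\ne j}\|(a_i^\dagger a_i)^{-1/2}Q_iv_{ij}P_iP_j\Psi_l\|^2\le C\sum_{i\ne j}\big\langle P_iP_j(|\nabla v^0|^2+v^1)_{ij}P_iP_j\big\rangle_{\Psi_l}\le CN\|\Psi_l\|^2 .$$

Hence $|\langle\Psi_{l+2}|A'|\Psi_l\rangle|\le CR\sqrt{l+1}\,\|\Psi_l\|\,\|\mathcal N^{1/2}\Psi_{l+2}\|$. Summing over $l$ gives $|\langle A'\rangle|\le CR[\langle\mathcal N\rangle(1+\langle\mathcal N\rangle)]^{1/2}$, which proves (18).

We also need to bound the energy gained by removing an electron from the lowest LL. Let $E_0(N')$ be the truncated GS energy for $N'<N$ electrons. As a trial state for $N'+1$, take the mixture of the states obtained by adding an electron to a spin-orbital $\alpha$ with $m<(1+\delta/2)N/2$. Their total weight is at least $\delta N/2$.

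The interaction contributes

$$\sum_\alpha c_\alpha[V_P,c_\alpha^\dagger]=\sum_\sigma\int\tilde\psi_\sigma\psi_\sigma^\dagger\Phi\,d^2r ,$$

where $\tilde\psi$ is the field restricted to these orbitals and $\Phi=r^{-1}*\rho$. The Pauli bound gives $\|\Phi\|\le CR$. Cauchy-Schwarz with the weight $(1+r^2/N)^2$ gives $\int\|\tilde\psi_\sigma\|\,d^2r\le CN$. Therefore

$$E_0(N'+1)-E_0(N')\le(1+\delta/2)\gamma N/2+z+CR/\delta .$$

An electron with LL index $n\ge1$ has one-body energy at least $(w-\gamma-z)n$. In the setting of (III), $w\ge R\ln N/C$. Combining these bounds with (18), we find for large $N$

$$\langle H\rangle\ge E_0(N)+\tfrac18\delta w\langle\mathcal N\rangle-CR\langle\mathcal N\rangle^{1/2}\ge E_0(N)-CN/(\delta w).$$

The variational principle bounds the full GS energy above by $E_0(N)$. The two GS energies thus differ by $o(R)$.

Let a GS of (1) have spin $S_z$. Let $S'$ be the spin of the truncated GS at the same $\gamma$ and a nearby Zeeman energy $z'$. Using each as a trial state in its own model at the other Zeeman energy gives $(z'-z)(S_z-S')\le o(R)$. By (I) and (II), $S'/R$ converges to a continuous function of $z'$ that equals $s$ at $z'=z$. Taking $z'$ on both sides of $z$ proves (III).

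Finally, we compare with the measurements. Beyond the peak, Eq. (4) has the local exponent

$$\epsilon_{\rm loc}=-\frac12\Big(\frac{s^3-s_*^3}{s^3+s_*^3/2}\Big)^2,$$

which approaches $-1/2$ from above. A fit over a finite range should therefore give a smaller magnitude, as the fits of Ref. [2] do. For that device, $z\approx0.006$ and $N\approx27$ give $s_*\sqrt N\approx1$, so only the falling side of the peak would be seen.

This comparison is only indicative. We have not evaluated $z_0$, $\theta$ or the threshold in $N$, and the proof is not claimed to cover $N\approx27$. It takes $N\to\infty$ at fixed $z>0$, so it does not conflict with the correlated states of small dots [8]. It says nothing about the spin at $z=0$ or about the reconstruction of the fully polarized droplet.

In conclusion, in a large artificial atom with small Zeeman energy, the compact HF states are the exact lowest-LL ground states across the critical region near $\nu=2$, and they cease to be so at a larger multiple of $\sqrt N$ flips. The apparent divergence of the spin susceptibility is a finite peak followed by a power law with $\epsilon=-1/2$. The equation of state behind it also holds when all LLs are kept.

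---

[1] P. L. McEuen *et al.*, Phys. Rev. B **45**, 11419 (1992).

[2] O. Klein, C. de C. Chamon, D. Tang, D. M. Abusch-Magder, X.-G. Wen, M. A. Kastner, and S. J. Wind, "Conductance of an Artificial Atom in Strong Magnetic Fields," arXiv preprint (July 1994).

[3] A. H. MacDonald, S.-R. E. Yang, and M. D. Johnson, Aust. J. Phys. **46**, 345 (1993).

[4] C. de C. Chamon and X.-G. Wen, Phys. Rev. B **49**, 8227 (1994).

[5] J. Dempsey, B. Y. Gelfand, and B. I. Halperin, Phys. Rev. Lett. **70**, 3639 (1993).

[6] Y. Barlas, Y. N. Joglekar, and K. Yang, Phys. Rev. B **83**, 205307 (2011).

[7] A. Wensauer, M. Korkusinski, and P. Hawrylak, arXiv:cond-mat/0204385.

[8] M. Korkusinski, P. Hawrylak, M. Ciorga, M. Pioro-Ladrière, and A. S. Sachrajda, Phys. Rev. Lett. **93**, 206806 (2004).

[9] E. H. Lieb, J. P. Solovej, and J. Yngvason, Phys. Rev. B **51**, 10646 (1995).

[10] D. C. Mattis and E. H. Lieb, J. Math. Phys. **6**, 304 (1965).

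[11] Q. Gao and T. Wang, arXiv:2610.21317.

[12] V. G. Kac and A. K. Raina, *Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras* (World Scientific, 1987), Lecture 5.

[13] V. V. Bazhanov, S. L. Lukyanov, and A. B. Zamolodchikov, Commun. Math. Phys. **177**, 381 (1996).
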